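\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,enumerate}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Cscr{\mathscr{C}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\CP{\mathbb{CP}}
\newcommand\hra{\hookrightarrow}
\newcommand\wh{\widehat}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\Id{\mathrm{Id}}

\begin{document}

\title[Pushing out the boundary of a complex curve]{Pushing out the boundary of a complex curve in $\C^2$ by automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the main lemma of Alarc\'on and Forstneri\v c on embedded complex curves in $\C^2$. The lemma approximates a holomorphic embedding of a compact bordered Riemann surface, with interpolation, by embeddings that send the boundary and a given discrete set out of a given ball. The earlier proof depends on the Forstneri\v c--Wold theorem on exposing boundary points. We avoid that theorem by treating one boundary curve at a time and using its point farthest from the origin. The surface is never reparametrized: the new embedding is a small perturbation of the old one, followed by an automorphism of $\C^2$. We also give a short derivation of their interpolation theorem for proper and almost proper embeddings.
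\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

The subject of this paper is how to move the boundary of a compact complex curve in $\C^2$ far away without creating double points or changing the conformal structure. This question arises in connection with
\begin{itemize}
\item the Forster--Bell--Narasimhan conjecture \cite{Forster,BN} on proper holomorphic embeddings of open Riemann surfaces in $\C^2$,
\item Yang's problem \cite{Yang} on complete bounded complex submanifolds, and
\item the construction of injectively immersed complex curves passing through a given countable set.
\end{itemize}
Alarc\'on and Forstneri\v c \cite{AF} obtained results in all three directions from the following statement, \cite[Lemma 1.1]{AF}. Our purpose is to prove it in a simpler way. The last assertion is an addition which comes out of the proof. We write $\B$ for the open unit ball of $\C^2$ and $\mathring M=M\setminus bM$.

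\begin{lemma}\label{lem:main}
Let $M$ be a compact bordered Riemann surface with $\Cscr^s$ boundary, $s>1$, and let $f:M\hra\C^2$ be a $\Cscr^1$ embedding, holomorphic on $\mathring M$. Suppose that
\begin{itemize}
\item $K\subset\mathring M$ is compact and has no holes,
\item $L\subset\C^2$ is compact and polynomially convex, and $f(M\setminus\mathring K)\cap L=\varnothing$,
\item $A=\{\alpha_1,\ldots,\alpha_l\}\subset\mathring M\setminus K$ and $B=\{\beta_1,\ldots,\beta_l\}\subset\C^2\setminus L$ are sets of $l\ge0$ points,
\item $E$ is a closed discrete subset of $\mathring M$ disjoint from $A\cup K$, and
\item $\Lambda\subset K\setminus f^{-1}(B)$ is finite.
\end{itemize}
Then for all $\epsilon>0$, $r>0$, and $k\in\mathbb N$ there is a holomorphic embedding $F:M\hra\C^2$ such that
\begin{enumerate}[\rm (a)]
\item $|F|>r$ on $bM\cup E$,
\item $F(M\setminus\mathring K)\cap L=\varnothing$,
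\item $\sup_K|F-f|<\epsilon$,
\item $F$ and $f$ have the same $k$-jet at each point of $\Lambda$, and
\item $F(\alpha_i)=\beta_i$ for $i=1,\ldots,l$.
\end{enumerate}
Moreover, one can take $F=\Phi\circ\tilde f$, where $\Phi\in\Aut(\C^2)$ and $\tilde f$ is a holomorphic embedding as close to $f$ in $\Cscr^1(M)$ as we wish.
\end{lemma}

Our conventions are those of \cite{AF}. Every component of $M$ has nonempty boundary. We realize $M$ as a closed domain with real analytic boundary in a compact connected Riemann surface $R$; the identification is $\Cscr^1$ up to the boundary (see \cite[Theorem 8.1]{Stout65} and \cite[Theorem 1.10.10]{AFL}). Holomorphic on $M$ means holomorphic near $M$ in $R$. The \emph{holes} of $K$ are the components of $\mathring M\setminus K$ that are relatively compact in $\mathring M$.

The lemma goes back to a method of Wold \cite{WoldMZ,WoldIJM}, which requires an \emph{exposed point} on every boundary curve, that is, a point at which a complex line meets the surface transversely without meeting it anywhere else. Forstneri\v c and Wold \cite{FW} showed that such points can always be created. They draw long spikes out of $M$ by conformal maps, which are glued by means of the splitting lemma for biholomorphic maps \cite[Theorem 4.1]{Facta}. The proof in \cite{AF} uses this theorem, sends the exposed points to infinity, applies Wold's method as extended by Kutzschebauch, L\o w, and Wold \cite{KLW}, and finally reparametrizes the surface again by the flow of a vector field.

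Our starting point is that \emph{one} exposed point comes for free: the point of $f(M)$ farthest from the origin is exposed. This is enough, because the boundary curves can be treated one after another. While we work on one of them, all of $M$ except a collar of that curve is placed in a polynomially convex set on which almost nothing moves. The entire construction then takes place in $\Aut(\C^2)$.

Besides the exposing theorem, we dispense with the flow, the generic choice of a projection, Stolzenberg's theorem on hulls of curves, the boundary uniqueness theorem for analytic sets, the Forstneri\v c--L\o w isotopy theorem, and the jet interpolation theorems for automorphisms, all of which are used in \cite{AF}. We rely on the theorems of Mergelyan, Rossi, and Anders\'en--Lempert, which are stated in Section \ref{sec:one}. That section treats a single boundary curve, and Lemma \ref{lem:main} is proved in Section \ref{sec:main}.

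In Section \ref{sec:dense} we deduce the interpolation theorem \cite[Theorem 1.2]{AF}. A map is \emph{almost proper} if the preimage of each compact set has only compact components.

\begin{theorem}\label{th:dense}
Let $M$, $f$, and $K$ be as in Lemma \ref{lem:main}. Let $\alpha_1,\alpha_2,\ldots$ be distinct points of $\mathring M\setminus K$ with no cluster point in $\mathring M$, let $\beta_1,\beta_2,\ldots$ be distinct points of $\C^2$, and let $\Lambda\subset K$ be a finite set such that $f(\Lambda)$ contains no $\beta_i$. For all $\epsilon>0$ and $k\in\mathbb N$ there is an almost proper injective holomorphic immersion $F:\mathring M\to\C^2$ such that
\begin{enumerate}[\rm (i)]
\item $\sup_K|F-f|<\epsilon$,
\item $F$ and $f$ have the same $k$-jet at each point of $\Lambda$, and
\item $F(\alpha_i)=\beta_i$ for all $i$.
\end{enumerate}
In particular, $F$ can have dense image. If the sequence $\beta_i$ is closed and discrete, then $F$ can be taken to be a proper embedding.
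\end{theorem}

\begin{remark}[On the sources of the proof]
The rational shear in step (2) of Proposition \ref{prop:one} and the pair of automorphisms in steps (3) and (4) are Wold's \cite{WoldMZ,WoldIJM}; the correcting shear goes back to Buzzard and Forstneri\v c \cite{BF}. Carrying a discrete set along with the boundary is an idea of \cite{KLW}. Returning from infinity at the end, and perturbing to a polynomially convex position at the beginning, are ideas of \cite{AF}, although we carry out both differently. Lemma \ref{lem:convex} is related to a lemma of Buzzard and Forn\ae ss \cite[Lemma 3.1]{BFo} on subsets of closed curves. For the flat disc, a precedent for keeping the boundary curve unchanged is Wold's Fatou--Bieberbach domain whose intersection with a line has the unit disc as a component \cite{Wold12}.
\end{remark}

\section{Pushing out one boundary curve}\label{sec:one}

We write $z=(z_1,z_2)$ for points of $\C^2$, $\D$ for the open unit disc, and $\wh Y$ for the polynomial hull of a compact set $Y$. These are the results we quote.

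\smallskip\noindent
\emph{Mergelyan's theorem} \cite[Theorems 3, 5, and 16]{FFW}. Let $h$ be continuous on a compact set $T$ and holomorphic in its interior. If $T\subset\C$ has connected complement, then $h$ is a uniform limit of polynomials. If $T\subsetneq R$ has finitely many complementary components, then $h$ is a uniform limit of meromorphic functions on $R$ without poles on $T$. If $T=M$ and $h\in\Cscr^1(M)$, then $h$ is a $\Cscr^1$ limit of functions holomorphic on $M$.

\smallskip\noindent
\emph{Rossi's local maximum principle} \cite{Rossi}, \cite[Theorem 2.1.8]{Stout07}. If $U\subset\wh Y\setminus Y$ is relatively open in $\wh Y$, then $U$ lies in the polynomial hull of its boundary relative to $\wh Y$. In particular, $\wh Y\setminus Y$ has no isolated points.

\smallskip\noindent
\emph{The Anders\'en--Lempert theorem} \cite{AL}, in the form of Forstneri\v c and Rosay \cite[Theorem 2.1]{FR}. Let $\Phi_t$, $t\in[0,1]$, be a smooth isotopy of injective holomorphic maps from a neighbourhood of a compact set $Y\subset\C^2$ into $\C^2$, with $\Phi_0=\Id$. If every $\Phi_t(Y)$ is polynomially convex, then $\Phi_1$ is a uniform limit on $Y$ of automorphisms of $\C^2$.

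\smallskip
We also use the following elementary facts about a compact polynomially convex set $Q\subset\C^2$. Its complement in $\C^2$, or in any complex line, is connected. It has a basis of polynomially convex compact neighbourhoods. It stays polynomially convex when finitely many points are added.

Let $Q$ and $Z$ be disjoint compact sets in $\C^2$. We say that $Z$ \emph{can be expelled relative to} $Q$ if for every $r>0$ there are automorphisms $\Phi$, arbitrarily close to $\Id$ on $Q$, with $|\Phi|>r$ on $Z$. Since automorphisms are proper maps, this property is preserved when an automorphism is applied to both sets. For the same reason, it implies that \emph{every} automorphism can be approximated on $Q$ by automorphisms $\Phi$ with $|\Phi|>r$ on $Z$.

The next two lemmas are standard uses of the Anders\'en--Lempert theorem.

\begin{lemma}\label{lem:points}
Let $Q\subset\C^2$ be compact and polynomially convex, let $p_1,\ldots,p_n$ be distinct points outside $Q$, and let $V_1,\ldots,V_n$ be open sets, none contained in $Q$. There are automorphisms $\Phi$, arbitrarily close to $\Id$ on $Q$, with $\Phi(p_i)\in V_i$ for all $i$.
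\end{lemma}

\begin{proof}
Join the points $p_i$ to the sets $V_i$ by disjoint smooth paths in $\C^2\setminus Q$. Apply the Anders\'en--Lempert theorem on $Q\cup\{p_1,\ldots,p_n\}$ to the isotopy that is the identity near $Q$ and translates a small ball around each $p_i$ along its path.
\end{proof}

\begin{lemma}\label{lem:arc}
Let $Q$ and $Z$ be disjoint compact sets in $\C^2$, where $Z$ consists of an embedded real analytic arc $\lambda$ and of isolated points. If $Q\cup Z'$ is polynomially convex for every compact $Z'\subset Z$, including $Z'=\varnothing$, then $Z$ can be expelled relative to $Q$.
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to\lambda$ be a regular real analytic parametrization. The lines $\C\gamma'(t)$ form a null set in $\CP^1$, so some vector $v$ lies on none of them. Then $\kappa(\zeta,w)=\gamma(\zeta)+wv$ maps a convex neighbourhood of $[0,1]\times\{0\}$ biholomorphically onto a neighbourhood of $\lambda$ whose closure misses $Q$. Consider the maps equal to $z\mapsto\kappa(\tau\kappa^{-1}(z))$ near $\lambda$ and to the identity near $Q$, for $0<\tau\le1$. They carry $Q\cup\lambda$ onto the polynomially convex sets $Q\cup\gamma([0,\tau])$. Hence there are automorphisms $\chi$, arbitrarily close to $\Id$ on $Q$, that map $\lambda$ into any given neighbourhood of $\gamma(0)$.

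Given $r$, Lemma \ref{lem:points} provides an automorphism $\theta$ close to $\Id$ on $Q$ with $|\theta(\gamma(0))|>r$. For a suitable $\chi$, the map $\phi=\theta\circ\chi$ is close to $\Id$ on $Q$ and satisfies $|\phi|>r$ on $\lambda$. The compact set $Z_1=\{z\in Z:|\phi(z)|\le r\}$ consists of isolated points of $Z$, so it is finite and $Z\setminus Z_1$ is compact. It remains to move the points of $\phi(Z_1)$ out of $r\overline\B$ by Lemma \ref{lem:points}, applied to the polynomially convex set $\phi(Q\cup(Z\setminus Z_1))$.
\end{proof}

We now pass from an arc to a whole boundary curve.

\begin{proposition}\label{prop:one}
Let $f=(f_1,f_2):M\hra\C^2$ be a holomorphic embedding, $C$ a component of $bM$, and $D\subset M$ a compact set consisting of $C$ and of isolated points. Let $Q\subset\C^2\setminus f(D)$ be a compact set containing $f(bM\setminus C)$. Assume that $Q\cup f(D')$ is polynomially convex for every compact $D'\subset D$ with $C\not\subset D'$. Then $f(D)$ can be expelled relative to $Q$.
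\end{proposition}

\begin{proof}
\emph{(1) The farthest point.}
The hypotheses and the conclusion are unchanged if we apply an automorphism to $f$ and $Q$. By Lemma \ref{lem:points} we may therefore assume that some point of $f(C)$ lies outside a ball, centred at $0$, that contains $Q$. Then $Q\subset c\B$, where $c=\max_M|f|$. This maximum is attained at a point $a\in bM$, and $a\in C$ because $f(bM\setminus C)\subset Q$. After a unitary change of coordinates, $f(a)=(0,c)$. As $f$ is injective and $f(M)\subset c\overline\B$,
\[
	Q\cup f(M\setminus\{a\})\subset\Omega:=\{z\in\C^2:\Re z_2<c\}.
\]
Thus the harmonic function $\Re f_2$ has a strict maximum at $a$, and $df_2(a)\ne0$ by Hopf's lemma.

\medskip\noindent
\emph{(2) A pole at the farthest point.}
Fix $\epsilon>0$ and $r>0$. For $t\ge c$ set
\[
	g_t(z)=\Big(z_1+\frac{\rho}{z_2-t},\,z_2\Big),
\]
where $\rho>0$ is fixed so small that $|g_c-\Id|<\epsilon/2$ on $Q$. The map $g_c$ is an automorphism of the convex domain $\Omega$. Since polynomials are dense in $\Oscr(\Omega)$, it preserves polynomial convexity of compact subsets of $\Omega$.

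Write $g_c\circ f=(u,f_2)$. The only pole of $u$ on $M$ is $a$, and it is simple, so $1/u$ is a local coordinate at $a$. Hence, for a sufficiently large number $s$,
\begin{itemize}
\item $u$ is injective on $\{x\in M:|u(x)|\ge s\}$,
\item $C\cap\{|u|\ge s\}$ consists of two arcs ending at $a$, along each of which $|u|$ increases strictly from $s$ to $\infty$, and
\item $g_c(Q)\subset s\D\times\C$.
\end{itemize}

\medskip\noindent
\emph{(3) The part where $|u|\le s$.}
The compact set $D_0=D\cap\{|u|\le s\}$ consists of an arc of $C$ and of isolated points, and $a\notin D_0$. So Lemma \ref{lem:arc} applies to $g_c(Q)$ and $g_c(f(D_0))$. It gives $\phi\in\Aut(\C^2)$ such that
\begin{equation}\label{eq:phi}
	|\phi\circ g_c-\Id|<\epsilon\ \text{ on } Q,\qquad
	g_c(f(D_0))\cap P=\varnothing,
\end{equation}
where $P=\phi^{-1}(r\overline\B)$. The set $P$ is compact and polynomially convex. Choose $s'>s$ with $P\subset s'\D\times s'\D$.

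\medskip\noindent
\emph{(4) The part where $|u|>s$.}
Let $D_1=D\cap\{|u|\le s'\}$ and $T=s\overline\D\cup u(D_1)$. The compact set $T$ is a closed disc with two disjoint arcs attached, together with isolated points. Its complement is connected and its interior is $s\D$. We construct a continuous function $\xi$ on $T$, vanishing on $s\overline\D$, such that
\begin{equation}\label{eq:xi}
	\big(u(x),\,f_2(x)+\xi(u(x))\big)\notin P\quad\text{for all } x\in D_1.
\end{equation}
On $D_0$ this holds by \eqref{eq:phi}.

Let $J$ be one of the two arcs forming $C\cap\{s\le|u|\le s'\}$, and let $x_0\in D_0$ be its initial point. The complement of $P$ in the line $\{z_1=u(x_0)\}$ is connected. So there is a path $w:[0,1]\to\C$ with $w(0)=f_2(x_0)$ and $|w(1)|>s'$ such that $\{u(x_0)\}\times w([0,1])$ misses $P$. By compactness, $u(J')\times w([0,1])$ misses $P$ for a short initial subarc $J'$ of $J$. Define $\xi$ on $u(J)$ so that $f_2+\xi\circ u$ runs through the path $w$ along $J'$ and equals $w(1)$ on the rest of $J$. Then \eqref{eq:xi} holds on $J$.

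Having done this for both arcs, extend $\xi$ continuously to $T$. The set of points $x\in D_1$ where \eqref{eq:xi} fails is compact and misses $C\cup D_0$, so it is finite. Since $u$ is injective on $\{|u|\ge s\}$, the corresponding values $u(x)$ are distinct isolated points of $T$. We redefine $\xi$ there so that $|f_2(x)+\xi(u(x))|>s'$. This gives \eqref{eq:xi}.

By Mergelyan's theorem we can replace $\xi$ by a polynomial that satisfies \eqref{eq:xi} and is as small as we wish on $s\overline\D$. The shear $\psi(z)=(z_1,z_2+\xi(z_1))$ then satisfies
\begin{equation}\label{eq:psi}
	|\phi\circ\psi\circ g_c-\Id|<\epsilon\ \text{ on } Q,\qquad
	(\psi\circ g_c\circ f)(D\setminus\{a\})\cap P=\varnothing.
\end{equation}
Here the points of $D\setminus D_1$ cause no problem, since $|u|>s'$ at those points and $\psi$ preserves the first coordinate.

\medskip\noindent
\emph{(5) Removing the pole.}
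There is an open neighbourhood $U$ of $a$ in $M$ such that $|f_1+\rho/(f_2-t)|>s'$ on $U$ for all $t>c$ close to $c$. For these $t$, the set $(\psi\circ g_t\circ f)(U)$ misses $P$. On the compact set $Q\cup f(D\setminus U)\subset\Omega$ we have $g_t\to g_c$ uniformly as $t\searrow c$. So \eqref{eq:psi} shows that, for some $t>c$,
\[
	|\phi\circ\psi\circ g_t-\Id|<\epsilon\ \text{ on } Q,\qquad
	|\phi\circ\psi\circ g_t|>r\ \text{ on } f(D).
\]
Both sets lie in $\{|z_2|\le c\}$, where the Taylor series of $\rho/(z_2-t)$ converges uniformly. Replacing this function by a Taylor polynomial of high degree preserves both inequalities and turns $g_t$ into an automorphism of $\C^2$.
\end{proof}

\section{Proof of Lemma \ref{lem:main}}\label{sec:main}

One perturbation of $f$ supplies all the polynomial convexity that we need.

\begin{lemma}\label{lem:convex}
Let $M$, $f$, $K$, and $L$ be as in Lemma \ref{lem:main}. Then $f$ is a limit in $\Cscr^1(M)$ of holomorphic embeddings $\tilde f$ with the following property: $L\cup\tilde f(N)$ is polynomially convex whenever $N$ is compact, $K\subset N\subset M$, and every component of $M\setminus N$ meets $bM$.
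\end{lemma}

\begin{proof}
By Mergelyan's theorem we may assume that $f$ is a holomorphic embedding of a domain $M'\subset R$, obtained by adding to $M$ a thin closed collar along each boundary curve, and that $f(M'\setminus\mathring K)\cap L=\varnothing$. Attach a short arc to each boundary curve of $M'$ from the outside, the arcs being disjoint, and call the resulting compact set $S$. Fix an open ball containing $L\cup f(M)$. The complement of $L\cup f(M)$ is connected, because $\C^2\setminus L$ is connected and $f(M)$ has real codimension two. So $f$ extends continuously to $S$ in such a way that the arcs are mapped into this complement and their free endpoints are mapped outside the closed ball.

Approximate $f$ uniformly on $S$ by a pair of meromorphic functions on $R$, and denote the new map again by $f$. If the approximation is close enough, then $f$ embeds a neighbourhood of $M$, we still have $f(S\setminus M)\cap f(M)=\varnothing$ and $f(S\setminus\mathring K)\cap L=\varnothing$, and the conditions involving the ball persist. Any two meromorphic functions on $R$ are algebraically dependent, so $f$ takes its finite values in an irreducible algebraic curve $X=\{h=0\}\subset\C^2$. Let $\Sigma$ be the finite set of singular points of $X$.

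Let $N$ be as in the statement and put $Y=L\cup f(N)$. Then $f(S\setminus N)$ misses $Y$, and every component of $S\setminus N$ contains a free endpoint, whose image lies outside $\wh Y$.

We first note that $\wh Y\subset L\cup X$. Indeed, given $p\notin L\cup X$, take a polynomial $q$ with $q(p)=1$ and $|q|<1$ on $L$. The polynomials $hq^n$ tend to $0$ uniformly on $Y$, but they all take the value $h(p)\ne0$ at $p$.

Next, $\wh Y\cap X^*$ is open in $X^*=X\setminus(Y\cup\Sigma)$. Given a point $p$ of this set, take a small closed disc $\Delta\subset X^*$ around $p$ which one of the coordinates maps biholomorphically onto a round disc. By Rossi's principle, $p$ lies in the hull of $\wh Y\cap b\Delta$. Proper closed subsets of a circle in $\C$ are polynomially convex, so $b\Delta\subset\wh Y$, and hence $\Delta\subset\wh Y$.

It follows that $f^{-1}(\wh Y)$ meets $f^{-1}(X^*)$ in an open and closed subset. Each component of $S\setminus N$ lies in a component of the open set $f^{-1}(\C^2\setminus Y)\subset R$. The latter component stays connected when the finite set $f^{-1}(\Sigma)$ is removed, and its points near the free endpoint are mapped outside $\wh Y$. Therefore
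\[
	f(S\setminus N)\cap\wh Y\subset\Sigma.
\]
So the relatively open subset $Z=\wh Y\setminus(Y\cup\Sigma)$ of $\wh Y$ lies in $X\setminus f(S)$. Since $f(S)$ is a neighbourhood in $X$ of every point of $f(N)\setminus\Sigma$, the relative boundary of $Z$ lies in the polynomially convex set $L\cup\Sigma$. Rossi's principle gives $Z\subset L\cup\Sigma$, which means that $Z=\varnothing$. Thus $\wh Y\setminus Y$ is finite, and therefore empty.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Choose a polynomially convex compact neighbourhood $L'$ of $L$ disjoint from $f(M\setminus\mathring K)\cup B$. Since $K$ is $\Oscr(\mathring M)$-convex, it has a compact neighbourhood $K'\subset\mathring M$ without holes that is disjoint from $A\cup E$. Let $C_1,\ldots,C_m$ be the components of $bM$. Choose disjoint collars $U_j\supset C_j$, open in $M$ and disjoint from $K'\cup A$. The sets $D_j=C_j\cup(E\cap U_j)$ are compact, and $E_0=E\setminus\bigcup_jU_j$ is finite.

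Lemma \ref{lem:convex}, applied with $L'$ in place of $L$, gives holomorphic embeddings $f^\nu\to f$ in $\Cscr^1(M)$. We may assume that $f^\nu(M\setminus\mathring K)\cap L'=\varnothing$ for all $\nu$.

\medskip\noindent
\emph{(1) Pushing out $bM\cup E$.}
For each $\nu$ we find $\Phi^\nu\in\Aut(\C^2)$ such that
\begin{gather}
	|\Phi^\nu-\Id|<1/\nu\ \text{ on } L'\cup f^\nu(K'),\qquad
	|\Phi^\nu(f^\nu(\alpha_i))-\beta_i|<1/\nu\ \text{ for all } i,\label{eq:near}\\
	|\Phi^\nu\circ f^\nu|>r+1\ \text{ on } bM\cup E=E_0\cup D_1\cup\cdots\cup D_m.\label{eq:far}
\end{gather}
The set $L'\cup f^\nu(K')$ is polynomially convex, it misses $f^\nu(A\cup E_0)$, and it contains no neighbourhood of any $\beta_i$. So Lemma \ref{lem:points} gives an automorphism satisfying \eqref{eq:near}, and satisfying \eqref{eq:far} on $E_0$.

Now take $j=1,\ldots,m$ in turn and put $Q_j=L'\cup f^\nu(M\setminus U_j)$. This set contains $f^\nu(bM\setminus C_j)$ and misses $f^\nu(D_j)$. If $D'\subset D_j$ is compact and does not contain $C_j$, then $U_j\setminus D'$ is connected and meets $bM$. Hence $Q_j\cup f^\nu(D')$ is polynomially convex by Lemma \ref{lem:convex}, with $N=(M\setminus U_j)\cup D'$. By Proposition \ref{prop:one}, we can approximate the current automorphism on $Q_j$ by one that satisfies \eqref{eq:far} on $D_j$. The conditions obtained earlier are strict inequalities on compact subsets of $Q_j$, so they survive. After $m$ steps we have $\Phi^\nu$.

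\medskip\noindent
\emph{(2) Making the interpolation exact.}
The embeddings $G^\nu=\Phi^\nu\circ f^\nu$ converge to $f$ uniformly on $K'$, hence with all derivatives on $\Lambda$, and $G^\nu(\alpha_i)\to\beta_i$. The points $f(x)$, $x\in\Lambda$, and $\beta_1,\ldots,\beta_l$ are distinct. Choose unitary coordinates such that each coordinate separates these points and such that $df_1$ and $df_2$ do not vanish on $\Lambda$.

For large $\nu$, the function $G^\nu_2$ separates the points of $\Lambda\cup A$ and is a local coordinate at each point of $\Lambda$. By Hermite interpolation there is a unique polynomial $p^\nu$ of degree less than $(k+1)|\Lambda|+l$ such that
\[
	H^\nu=G^\nu_1+p^\nu\circ G^\nu_2
\]
has the same $k$-jets as $f_1$ on $\Lambda$ and equals the first coordinate of $\beta_i$ at each $\alpha_i$. The coefficients of $p^\nu$ solve a linear system whose matrix tends to an invertible one and whose right-hand side tends to $0$. Hence $p^\nu\to0$. In the same way there are polynomials $q^\nu\to0$ of bounded degree such that $G^\nu_2+q^\nu\circ H^\nu$ has the jets and values required of the second coordinate. Let $\chi^\nu$ be the shear $(z_1+p^\nu(z_2),z_2)$ followed by the shear $(z_1,z_2+q^\nu(z_1))$. Then $\chi^\nu\to\Id$ locally uniformly, and for large $\nu$ the embedding
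\[
	F=\chi^\nu\circ\Phi^\nu\circ f^\nu
\]
satisfies (c), (d), and (e).

If continuous maps converge to $\Id$ uniformly on a neighbourhood of a compact set, then the images of that neighbourhood eventually contain the set, by Brouwer's fixed point theorem. Hence, for large $\nu$,
\[
	r\overline\B\subset\chi^\nu\big((r+1)\overline\B\big)
	\quad\text{and}\quad
	L\subset(\chi^\nu\circ\Phi^\nu)(L').
\]
Since these maps are injective, the first inclusion and \eqref{eq:far} give (a). The second inclusion gives (b), because $f^\nu(M\setminus\mathring K)$ misses $L'$.
\end{proof}

\section{Proof of Theorem \ref{th:dense}}\label{sec:dense}

The induction is of the same kind as in \cite[Section 3]{AF}. Applying Lemma \ref{lem:main} twice at each stage lets us use sublevel sets as the exhausting compact sets.

Put $F_0=f$, $K_0=K$, and $r_0=0$. We construct holomorphic embeddings $F_j:M\hra\C^2$, increasing compact sets $K_j\subset\mathring M$ without holes, and numbers $r_j\ge j$ such that
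\begin{enumerate}[\rm (1$_j$)]
\item $F_j$ satisfies (ii), and $F_j(\alpha_i)=\beta_i$ whenever $\alpha_i\in K_j$;
\item $|F_j|\ge r_j$ on $M\setminus\mathring K_j$.
\end{enumerate}
These conditions hold for $j=0$. Assume that they hold for $j-1$, and set
\[
	t_j=\min\big\{r_{j-1},\ \inf\{|\beta_i|:\alpha_i\notin K_{j-1}\}\big\}-1,
	\qquad L_j=\{z\in\C^2:|z|\le t_j\}.
\]
The set $L_j$ may be empty. Choose a compact set $M_j\subset\mathring M$ without holes whose interior contains $K_{j-1}$ and all points of $M$ at distance at least $1/j$ from $bM$, in some fixed metric.

First apply Lemma \ref{lem:main} to $F_{j-1}$, $K_{j-1}$, and $L_j$, with $E=\varnothing$. Let $A$ consist of the finitely many $\alpha_i\in M_j\setminus K_{j-1}$, and let $B$ consist of the corresponding $\beta_i$. Interpolate on $\Lambda$ and at the points $\alpha_i\in K_{j-1}$; this is allowed because their images are not in $B$. We obtain an embedding $G_j$, close to $F_{j-1}$ on $K_{j-1}$, that satisfies (ii), maps every $\alpha_i\in M_j$ to $\beta_i$, and has $|G_j|>t_j$ on $M\setminus\mathring K_{j-1}$.

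Choose $r_j>j+\max_{M_j}|G_j|$. Apply the lemma again, now to $G_j$, $M_j$, and $L_j$, with $A=\varnothing$, $E=\{\alpha_i:\alpha_i\notin M_j\}$, and $r=r_j$. Interpolate on $\Lambda$ and at the points $\alpha_i\in M_j$. If the resulting embedding $F_j$ is close enough to $G_j$ on $M_j$, then $|F_j|<r_j$ on $M_j$ and
\begin{equation}\label{eq:tj}
	|F_j|>t_j\ \text{ on } M\setminus\mathring K_{j-1}.
\end{equation}
Set $K_j=\{x\in M:|F_j(x)|\le r_j\}$. This compact set contains $M_j$ in its interior and misses $bM\cup E$, and it has no holes by the maximum principle. So (1$_j$) and (2$_j$) hold.

At each stage, $\epsilon_j=\sup_{K_{j-1}}|F_j-F_{j-1}|$ can be made as small as we wish. We arrange that $\sum_j\epsilon_j<\min\{\epsilon,1\}$. We also make each tail $\sum_{i>j}\epsilon_i$ so small that every holomorphic map within this distance of $F_j$ on $K_j$ is an embedding on $M_j$. The sets $M_j$ exhaust $\mathring M$, so $F=\lim_jF_j$ is an injective holomorphic immersion of $\mathring M$ satisfying (i)--(iii). Furthermore, $|F-F_j|<1$ on $K_j$.

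By (2$_j$) we have $|F|>j-1$ on $bK_j$. Thus the preimage of a compact set misses $bK_j$ for all large $j$. Each of its components is then contained in some $K_j$ and is compact, so $F$ is almost proper. A dense image is obtained by choosing the sequence $\beta_i$ dense in $\C^2\setminus f(\Lambda)$.

Finally, if the sequence $\beta_i$ is closed and discrete, then $|\beta_i|\to\infty$ and hence $t_j\to\infty$. By \eqref{eq:tj} we have $|F|>t_j-1$ on $K_j\setminus K_{j-1}$, so $F$ is proper. \qed

\begin{thebibliography}{99}

\bibitem{AF} A.~Alarc\'on and F.~Forstneri\v c, \emph{Embedded complex curves in the affine plane}, arXiv:2301.10304 (2023).

\bibitem{AFL} A.~Alarc\'on, F.~Forstneri\v c, and F.~J.~L\'opez, \emph{Minimal surfaces from a complex analytic viewpoint}, Springer, Cham, 2021.

\bibitem{AL} E.~Anders\'en and L.~Lempert, \emph{On the group of holomorphic automorphisms of $\C^n$}, Invent. Math. 110 (1992), 371--388.

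\bibitem{BN} S.~R.~Bell and R.~Narasimhan, \emph{Proper holomorphic mappings of complex spaces}, in: Several complex variables VI, Encyclopaedia Math. Sci. 69, Springer, Berlin, 1990, 1--38.

\bibitem{BFo} G.~T.~Buzzard and J.~E.~Forn\ae ss, \emph{An embedding of $\C$ in $\C^2$ with hyperbolic complement}, Math. Ann. 306 (1996), 539--546.

\bibitem{BF} G.~T.~Buzzard and F.~Forstneri\v c, \emph{A Carleman type theorem for proper holomorphic embeddings}, Ark. Mat. 35 (1997), 157--169.

\bibitem{FFW} J.~E.~Forn\ae ss, F.~Forstneri\v c, and E.~F.~Wold, \emph{Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil, and Mergelyan}, in: Advancements in complex analysis, Springer, Cham, 2020, 133--192.

\bibitem{Forster} O.~Forster, \emph{Plongements des vari\'et\'es de Stein}, Comment. Math. Helv. 45 (1970), 170--184.

\bibitem{Facta} F.~Forstneri\v c, \emph{Noncritical holomorphic functions on Stein manifolds}, Acta Math. 191 (2003), 143--189.

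\bibitem{FR} F.~Forstneri\v c and J.-P.~Rosay, \emph{Approximation of biholomorphic mappings by automorphisms of $\C^n$}, Invent. Math. 112 (1993), 323--349; erratum, 118 (1994), 573--574.

\bibitem{FW} F.~Forstneri\v c and E.~F.~Wold, \emph{Bordered Riemann surfaces in $\C^2$}, J. Math. Pures Appl. (9) 91 (2009), 100--114.

\bibitem{KLW} F.~Kutzschebauch, E.~L\o w, and E.~F.~Wold, \emph{Embedding some Riemann surfaces into $\C^2$ with interpolation}, Math. Z. 262 (2009), 603--611.

\bibitem{Rossi} H.~Rossi, \emph{The local maximum modulus principle}, Ann. of Math. (2) 72 (1960), 1--11.

\bibitem{Stout65} E.~L.~Stout, \emph{Bounded holomorphic functions on finite Riemann surfaces}, Trans. Amer. Math. Soc. 120 (1965), 255--285.

\bibitem{Stout07} E.~L.~Stout, \emph{Polynomial convexity}, Birkh\"auser, Boston, 2007.

\bibitem{WoldMZ} E.~F.~Wold, \emph{Proper holomorphic embeddings of finitely and some infinitely connected subsets of $\C$ into $\C^2$}, Math. Z. 252 (2006), 1--9.

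\bibitem{WoldIJM} E.~F.~Wold, \emph{Embedding Riemann surfaces properly into $\C^2$}, Internat. J. Math. 17 (2006), 963--974.

\bibitem{Wold12} E.~F.~Wold, \emph{A Fatou--Bieberbach domain intersecting the plane in the unit disk}, Proc. Amer. Math. Soc. 140 (2012), 4205--4208.

\bibitem{Yang} P.~Yang, \emph{Curvatures of complex submanifolds of $\C^n$}, J. Differential Geom. 12 (1977), 499--511.

\end{thebibliography}

\end{document}
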